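\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\uw}{\underline{w}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\spec}{\mathrm{spec}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{defn}{\medskip\noindent{\bf Definition}\it}{\medskip}
\newenvironment{rem}{\medskip\noindent{\bf Remark}}{\medskip}

\begin{document}
\title[The moduli stack of ring schemes]{The moduli stack of ring schemes and the deformations of ramified Witt vectors}
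\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Witt vectors are the best known ring structure on affine space which does not come from an algebra. Deninger and Oh \cite{DO} asked how this structure can be deformed. They worked over reduced bases, kept Frobenius and Verschiebung as part of the data, and found one parameter, which appears only if the unit is given up. In the present paper we keep the unit, drop the extra operators and study all ring schemes together. The first main result, Theorem \ref{stack}, asserts that smooth affine unital ring schemes with connected fibres form an algebraic stack, locally of finite type over $\Z$ and with affine diagonal. Over $\Q$ this is the stack of finite dimensional algebras. In characteristic $p$ it is much larger. Its commutative points over a perfect field $k$ are the $W(k)$-algebras of finite length with a suitable filtration. Corollary \ref{hensel} gives such a classification over every henselian local ring of residue characteristic $p$.

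The second main result, Theorem \ref{univ}, provides explicit charts for the stack. The simplest ones are as follows. Fix a power $q$ of $p$, put $a_0=0$, and take as ghost components the Frobenius twisted Newton interpolation polynomials
\begin{equation}\label{newton}
\Gh_i(x)=\sum_{j=0}^{i}x_j^{q^{i-j}}\prod_{l=0}^{j-1}\bigl(a_i-a_l^{q^{i-l}}\bigr),\qquad 0\le i<n .
\end{equation}
Impose the equations $\Gh_i(0,b_1,\dots,b_{n-1})=p$ for $1\le i<n$. Near the points of characteristic $p$ where all $a_i$ vanish, these equations define a normal complete intersection, flat over $\Z$, over which \eqref{newton} yields integral ring laws. The resulting family contains the reductions of the Witt vector schemes of all local fields with residue field $\F_q$, in mixed and in equal characteristic. It is versal at each of them. At the ramified ones it is miniversal, with tangent space of dimension $2n-2$, see Theorem \ref{ramified}. More generally we show that a commutative ring scheme in characteristic $p$ lifts to characteristic zero if its ring of geometric points is a principal ideal ring. By Theorem \ref{nolift} this already fails for rings of embedding dimension two.

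Ring schemes over algebraically closed fields were investigated by Greenberg \cite{G}. Further structure results over fields are in \cite{BR}, \cite{C} and \cite{GK}. Buium \cite{Bu} classified the two-dimensional ring laws which underlie jet operators on local domains of characteristic zero, and Corollary \ref{dim2} is a counterpart of his theorem over arbitrary henselian local rings. For the moduli of commutative algebras see \cite{P}. Bando \cite{Ba} joined Witt vectors to power series in a family over a perfect base of characteristic $p$. Our families are of finite type over $\Z_{(p)}$ and also connect these rings to characteristic zero.

The main tool is a Teichm\"uller map, which every ring scheme turns out to possess \'etale locally. It supplies a grading which bounds the degrees of the ring laws and makes Cartier's theory of curves available. The passage from gradings to Witt vector modules is not new. It goes back to Cartier, it underlies Schoeller's graded Dieudonn\'e theory \cite{S}, and Lahoti and Manam \cite[\S 1]{LM} use it, together with multiplicative maps from the affine line, in their study of ring stacks. Proposition \ref{cartier} is a graded form of Cartier's theorem, for which we give a direct proof.

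\section{Teichm\"uller maps and the moduli of ring schemes}\label{sec:moduli}

Convention: Base rings $R$ and test algebras $R'$ are commutative and unital. A \emph{ring scheme} over $R$ is a smooth affine $R$-scheme with connected fibres, equipped with the structure of an associative unital ring object. It is commutative only when we say so. The ring schemes $R'\mapsto B\otimes_RR'$ with $B$ a finite locally free $R$-algebra are called \emph{linear}.

A \emph{graded group} is a smooth affine commutative group scheme $M$ with connected fibres, together with an action of $\G_m$ by group automorphisms whose weights on $\Lie M$ are positive. A function $f$ has degree $k$ if $f(\lambda\cdot x)=\lambda^kf(x)$. Equivariant homomorphisms are called graded.

\begin{lemma}\label{coord}
Let $M$ be a graded group with augmentation ideal $I$. Every graded $R$-linear section of $I\to I/I^2$ induces an isomorphism $\Sym(I/I^2)\to\Oh(M)$.
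\end{lemma}

\begin{proof}
We may assume that $R$ is noetherian. By Krull's theorem $J=\bigcap_m I^m$ is killed by an element of $1+I$. This element is non-zero on every fibre. Since $M$ is flat with integral fibres, it is not a zero-divisor. Hence $J=0$.

All degrees occurring in $I^m/I^{m+1}=\Sym^m(I/I^2)$ are at least $m$. So a homogeneous function of degree $k$ which lies in $I^m$ for some $m>k$ lies in $J$. It follows that $\Oh(M)$ has no negative degrees, and that in degree $k\ge0$ it agrees with $\Oh(M)/I^{k+1}$. The same is true of $\Sym(I/I^2)$, and our map is bijective modulo all powers of the augmentation ideals.
\end{proof}

Thus locally $M=\A^n$ with homogeneous coordinates of positive degree. If a second action of $\G_m$ by group automorphisms commutes with the first, the coordinates can be chosen homogeneous for both. The action extends to the multiplicative monoid $\A^1$, with $0\cdot x=0$. A graded endomorphism with nilpotent differential is nilpotent, because its powers pull the coordinates back into arbitrarily high powers of $I$.

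\begin{defn}
A Teichm\"uller map of a ring scheme $M$ is a multiplicative morphism $\chi:\A^1\to M$ with $\chi(0)=0$ and $\chi(1)=1$.
\end{defn}

Left and right multiplication by $\chi(\lambda)$ are commuting actions of $\G_m$ with positive weights. Locally $\Lie M$ has a basis whose $i$-th vector has left weight $w_i$ and right weight $w_i'$. We call $\uw=(w_i,w_i')_i$ the \emph{weights} of $\chi$, and we regard $M$ as a graded group through the left action. Conversely, a homomorphism $\G_m\to M^\times$ with positive left weights extends uniquely to a Teichm\"uller map, namely $\chi(\lambda)=\lambda\cdot1$. The usual Teichm\"uller map of the Witt scheme $W_S$ of a finite divisor stable set $S$ has the elements of $S$ as its weights.

\begin{prop}\label{teich}
a) The Teichm\"uller maps of a ring scheme $M$ form a smooth scheme $H_M$ which surjects onto $\spec R$. If $M$ is commutative, then $H_M$ is \'etale.\\
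b) The open and closed subscheme $H_M^{\uw}$ of maps with weights $\uw$ is affine and of finite presentation over $R$.
\end{prop}

\begin{proof}
a) Left multiplication gives a ring homomorphism $\rho:M\to\End(\Lie M)$. If $\rho(x)$ is invertible, then left multiplication by $x$ is \'etale, and it is surjective because the fibres are connected. So \'etale locally there is a $y$ with $xy=1$. Then $\rho(y)$ is invertible as well, $y$ locally has a right inverse, and $x$ is a unit. Thus $M^\times$ is the open subscheme $\det\rho\neq0$. It is a smooth affine group scheme with connected fibres.

For any smooth affine group scheme $G$, the functor $\Hom(\G_m,G)$ is representable by a smooth scheme \cite[XI, 4.2]{SGA3}. Positivity of the weights is an open and closed condition, so $H_M$ is smooth. In the commutative case two lifts of $\chi$ across a square zero ideal differ by a homomorphism from $\G_m$ to a vector group. They are therefore equal, and $H_M$ is \'etale.

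For surjectivity let $R$ be an algebraically closed field. Choose a composition series of the representation $\Lie M$ of $M^\times$ and let $L$ be the direct sum of its factors. Since $M^\times$ is dense, $\rho(M)$ preserves the series, and we obtain $\rho':M\to\End(L)$. The connected group $G=\rho'(M^\times)$ has a faithful semisimple representation, hence it is reductive. The closure of the $G$-orbit of $\mathrm{id}_L$ under left multiplication contains $\rho'(0)=0$. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{K} there is a cocharacter of $G$ with limit $0$ in $\End(L)$, that is, with positive weights on $L$. A positive multiple of it lifts to a maximal torus of $M^\times$, and the lift has positive weights on $\Lie M$.

b) The assertion is \'etale local. By a) and Lemma \ref{coord} we may assume that $M=\A^n$ with zero at the origin. Let $P_i(u,x)$ be the polynomials describing multiplication and let $D$ bound their degrees in $x$. Put $m=\max w_i$. For $\chi\in H^{\uw}_M(R')$ write
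\[
P_i(\chi(\lambda),x)=\sum_k\lambda^kP_{ik}(x).
\]
Then $P_{ik}$ is the component of degree $k$ of $x_i$ for the grading defined by $\chi$. In this grading $\Oh(M_{R'})/I^{D+1}$ has only degrees at most $Dm$. For $k>Dm$ the polynomial $P_{ik}$ therefore lies in $I^{D+1}$. Being of ordinary degree at most $D$, it vanishes. Substituting the unit for $x$ we find that $\chi$ has degree at most $Dm$ in $\lambda$. So $H_M^{\uw}$ is open and closed in a finitely presented closed subscheme of the affine space of polynomial maps of degree at most $Dm$.
\end{proof}

Let $\Rh_n$ be the stack of ring schemes of relative dimension $n$ and their isomorphisms. Let $\Rh_n^{\com}$ be the substack of the commutative ones.

\begin{theorem}\label{stack}
The stack $\Rh_n$ is algebraic and locally of finite type over $\Z$, and its diagonal is affine. The substack $\Rh_n^{\com}$ is closed. The stack of algebras of rank $n$ is an open substack of $\Rh_n$ which contains $\Rh_n\otimes\Q$.
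\end{theorem}

\begin{proof}
Fix weights $\uw$. Let $Y_{\uw}(R)$ be the set of ring scheme structures on $\A^n_R$, with zero at the origin, which admit a Teichm\"uller map $\chi$ such that
\[
\chi(\lambda)x=(\lambda^{w_i}x_i)_i\qquad\text{and}\qquad x\chi(\lambda)=(\lambda^{w_i'}x_i)_i .
\]
Taking the unit for $x$ shows that $\chi$ is determined by the ring structure. By distributivity the $i$-th polynomials for addition and negation are homogeneous of degree $w_i$. By associativity $P_i(u,x)$ is homogeneous of degree $w_i$ in $u$ for the left weights, and of degree $w_i'$ in $x$ for the right weights. So the ring laws have finitely many coefficients, and $Y_{\uw}$ is an affine scheme of finite type over $\Z$.

Let $\Gamma_{\uw}$ be the group of automorphisms of $\A^n$ which respect both gradings. It is the principal open subscheme, in the affine space of all such endomorphisms, where the linear part is invertible. Hence it is smooth and affine. The fibre of $Y_{\uw}\to\Rh_n$ over a ring scheme $M$ classifies a Teichm\"uller map with weights $\uw$ together with bihomogeneous coordinates. By Lemma \ref{coord} it is a $\Gamma_{\uw}$-torsor over $H_M^{\uw}$. By Proposition \ref{teich} the morphisms $Y_{\uw}\to\Rh_n$ are therefore smooth, affine and jointly surjective.

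If $M'$ is given by a point of $Y_{\uw}(R)$, then the functor of isomorphisms $M\to M'$ is the closed subscheme of the above fibre on which the ring laws agree with those of $M'$. So the diagonal is affine \'etale locally, hence affine. This proves algebraicity. Commutativity is a closed condition on each $Y_{\uw}$.

Suppose that all weights of $\chi$ are $1$. Then addition is linear and multiplication is bilinear in homogeneous coordinates. So $M$ is linear and $\chi$ is central. A second such map $\chi'$ commutes with $\chi$. In coordinates which are homogeneous for both, the two maps act in the same way, so $\chi'=\chi$. Hence for these weights $H_M^{\uw}\to\spec R$ is a smooth monomorphism, that is, an open immersion. Isomorphisms between linear ring schemes preserve $\chi$ and are therefore linear. Finally, over a field of characteristic zero a graded group contains no torus. So it is a vector group, and biadditive morphisms are bilinear.
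\end{proof}

\begin{rem}
The unit is essential. Over $\F_p[\varepsilon]/(\varepsilon^2)$ the group $\G_a$ with zero multiplication has the automorphisms $x\mapsto x+\varepsilon x^{p^m}$ for all $m$. These are linearly independent, so no analogue of the theorem holds for non-unital ring schemes.
\end{rem}

\section{A Cartier--Dieudonn\'e theorem for ring schemes}\label{sec:cartier}

From now on $p$ is a fixed prime and base rings are $\Z_{(p)}$-algebras. We write $W(R)$ for the $p$-typical Witt vectors, with the usual maps $F$, $V$, $[\;]$ and ghost components $\gh_k$. A graded group or a Teichm\"uller map is \emph{$p$-typical} if its weights are powers of $p$.

\begin{defn}
A Witt chain over $R$ is a sequence of abelian groups $N_0\supset N_1\supset\cdots$, zero from some index on, with a $W(R)$-module structure $(\xi,x)\mapsto\xi\cdot_ex$ on each $N_e$, such that:\\
1) For $x\in N_{e+1}$ we have $\xi\cdot_ex=F(\xi)\cdot_{e+1}x$.\\
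2) For $x\in N_e$ the element $\varphi_e(x):=V(1)\cdot_ex$ lies in $N_{e+1}$, and $V(\xi)\cdot_ex=\xi\cdot_{e+1}\varphi_e(x)$.\\
3) The module $L_e=N_e/N_{e+1}$ over $R=W(R)/VW(R)$ is finitely generated and projective.
\end{defn}

Morphisms are additive maps $N_0\to N_0'$ which restrict to $W(R)$-linear maps $N_e\to N_e'$.

Let $M$ be a $p$-typical graded group and let $M_e$ be the subgroup fixed by $\mu_{p^e}$. It is cut out by the coordinates of degree less than $p^e$. We make $(M_e(R))_e$ into a Witt chain, denoted by $M(R)$, using the formalism of curves \cite[Chapters III and IV]{Z}. The $p$-typical curves of the formal completion of $M$ form a module over the Cartier ring. This ring contains $W(R)$ and operators $\mathbf V,\mathbf F$ with
\[
\xi\,\mathbf V=\mathbf V\,F(\xi)\qquad\text{and}\qquad\mathbf V\,\xi\,\mathbf F=V(\xi).
\]

Say that a curve $\gamma$ has weight $m$ if $\lambda\cdot\gamma(T)=\gamma(\lambda^mT)$. A coordinate of degree $w$ of such a curve is a multiple of $T^{w/m}$, and it vanishes unless $m\mid w$. Evaluation at $T=1$ thus identifies the curves of weight $p^e$ with $M_e(R)$. The $\ell$-th Frobenius operator multiplies weights by $\ell$. For primes $\ell\ne p$ it therefore kills these curves, so they are $p$-typical. The ring $W(R)$ preserves weights, $\mathbf F$ maps $M_e(R)$ to $M_{e+1}(R)$, and $\mathbf V$ is the inclusion $M_{e+1}(R)\subset M_e(R)$. Hence 1) and 2) follow from the two relations above. The quotient $L_e$ is the part of $\Lie M$ of weight $p^e$.

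The construction is functorial in $M$ and in $R$, and $[\lambda]\cdot_0$ is the given action of $\lambda$. For a vector group $\bigoplus_eL_e$, the operator $\xi\cdot_j$ acts on $L_e$ by $\gh_{e-j}(\xi)$ for $e\ge j$.

A \emph{basis} of a Witt chain is a family of elements $\varepsilon_i\in N_{e(i)}$ such that those with $e(i)=e$ map to a basis of $L_e$. We abbreviate $\xi\cdot_{e(i)}\varepsilon_i$ to $\xi\varepsilon_i$. Every element of $N_e$ is uniquely of the form $\sum_{e(i)\ge e}[x_i]\varepsilon_i$. In particular there are structure equations
\begin{equation}\label{structure}
\varphi_{e(i)}(\varepsilon_i)=\sum_{e(j)>e(i)}[\kappa_{ij}]\varepsilon_j,\qquad\kappa_{ij}\in R .
\end{equation}
For $\xi_i=[x_i]+V(\eta_i)$ and $m\in N_{e+1}$ we have
\begin{equation}\label{carry}
\sum_{e(i)=e}\xi_i\varepsilon_i+m=\sum_{e(i)=e}[x_i]\varepsilon_i+\Bigl(m+\sum_{e(i)=e}\eta_i\cdot_{e+1}\varphi_e(\varepsilon_i)\Bigr).
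\end{equation}

\begin{prop}\label{cartier}
a) Let $M$ and $M'$ be $p$-typical graded groups over $R$ and over an $R$-algebra $R'$, respectively. Every $W(R)$-linear map of chains $M(R)\to M'(R')$ comes from a unique graded homomorphism $M_{R'}\to M'$.\\
b) The functor $M\mapsto M(R)$ is an equivalence from $p$-typical graded groups over $R$ to Witt chains over $R$.
\end{prop}

\begin{proof}
After adding a vector group we may assume that all $L_e$ are free. This is harmless since the functor is additive and idempotents split in both categories.

Let $N$ be a chain with a basis, and suppose that elements $\varepsilon_i'\in N'_{e(i)}$ of another chain satisfy the same equations \eqref{structure}. We claim that
\[
u\Bigl(\sum[x_i]\varepsilon_i\Bigr)=\sum[x_i]\varepsilon_i'
\]
defines a morphism. Assume by descending induction that $u$ is linear on $N_{e+1}$. We have $u(\varphi_e\varepsilon_i)=\varphi_e\varepsilon_i'$ for $e(i)=e$. So \eqref{carry} gives
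\[
u\Bigl(\sum_{e(i)=e}\xi_i\varepsilon_i+m\Bigr)=\sum_{e(i)=e}\xi_i\varepsilon_i'+u(m).
\]
Together with 1) this shows that $u$ is linear on $N_e$, and the claim follows.

For a), take for $\varepsilon_i'$ the images of a basis of $M(R)$. Apply the claim to $M(R'')$ and $M'(R'')$ for all $R'$-algebras $R''$. This yields the homomorphism, and it is clearly the only possible one.

For b) it remains, by the claim, to realize arbitrary constants $\kappa_{ij}$ by a graded group. We may assume that they are the variables of a polynomial ring $R$ over $\Z_{(p)}$. Let $G$ be the vector group over $R[1/p]$ with a basis $v_i$ of weights $p^{e(i)}$. Define recursively
\[
\varepsilon_i=v_i+p^{-1}\sum_{e(j)>e(i)}[\kappa_{ij}]\varepsilon_j\;\in G_{e(i)}(R[1/p]).
\]
The operator $\varphi_e$ kills the part of weight $p^e$ and is multiplication by $p$ on $G_{e+1}$. Hence \eqref{structure} holds. Let $R'$ be a $p$-torsion free $R$-algebra. By \eqref{carry} and descending induction, the sums $\sum_{e(i)\ge e}[x_i]\varepsilon_i$ with $x_i\in R'$ form a $W(R')$-submodule of $G_e(R'[1/p])$. The $x_i$ are determined by the sum. Taking polynomial rings for $R'$ we obtain a group law on $\A^n_R$, homogeneous for $\deg x_i=p^{e(i)}$. Its chain embeds into that of $G$, so it has the required structure equations.
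\end{proof}

\begin{defn}
A filtered Witt algebra over $R$ is a Witt chain $N$ with a commutative unital ring structure on $N_0$, such that multiplication by any element is an endomorphism of the chain.
\end{defn}

\begin{theorem}\label{classif}
For every $\Z_{(p)}$-algebra $R$, the functor $(M,\chi)\mapsto M(R)$ is an equivalence from commutative ring schemes with a $p$-typical Teichm\"uller map to filtered Witt algebras.
\end{theorem}

\begin{proof}
Multiplication by a point of $M(R)$ is a graded endomorphism, so $M(R)$ is a filtered Witt algebra.

Conversely let $N$ be a filtered Witt algebra, and write $N=M(R)$ for a graded group $M$. Multiplication by $y\in N_0$ comes from a unique graded endomorphism $\mu_y$ of $M$, which is additive in $y$. If $y\in N_e$, then $yN_0\subset N_e$, so $\mu_y$ factors through $M_e$. Moreover $\mu_{\xi\cdot_ey}=\xi\cdot_e\mu_y$, since both sides are graded homomorphisms and they agree on $R$-points. Hence for $x\in M(R')$ the map $y\mapsto\mu_y(x)$ is a map of chains $M(R)\to M(R')$. By Proposition \ref{cartier} a) it extends uniquely to a graded endomorphism $\nu_x$ of $M_{R'}$. By uniqueness, $(x,y)\mapsto\nu_x(y)$ is a morphism $M\times M\to M$ which is additive and graded in each variable. It induces the given product on $N_0$.

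A morphism which is additive and graded in each variable is determined by its values on $R$-points. This follows by applying Proposition \ref{cartier} a) to one variable at a time. So the product is commutative, associative and unital, and $\chi(\lambda)=\lambda\cdot1$ is a Teichm\"uller map which induces the grading. The same principle shows that a graded homomorphism is multiplicative as soon as it is so on $R$-points.
\end{proof}

Over a henselian local ring the choice of $\chi$ can be eliminated. If $k$ is the residue field, call $N$ \emph{minimal} if every element of $N_1$ acts nilpotently on all $L_e\otimes k$.

\begin{cor}\label{hensel}
Let $R$ be a henselian local ring with residue field $k$ of characteristic $p$. Every commutative ring scheme $M$ over $R$ has a unique $p$-typical Teichm\"uller map for which $M(R)$ is minimal. Hence $\Rh_n^{\com}(R)$ is equivalent to the groupoid of minimal filtered Witt algebras of rank $n$.

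If $R=k$ is a perfect field, these are the commutative $W(k)$-algebras $A$ of length $n$ with a finite chain of ideals $A=A_0\supset A_1\supset\cdots\supset0$, such that $A_1$ is nilpotent and $pA_e\subset A_{e+1}$.
\end{cor}

\begin{proof}
First let $R=k$ be algebraically closed. Put the commuting operators $\rho(x)$ in triangular form. The diagonal entries are ring homomorphisms $\theta_i:M\to\G_a$. For any Teichm\"uller map we have $\theta_i(\chi(\lambda))=\lambda^{w_i}$, so the $\theta_i$ are surjective on $k$-points. If all $\theta_i(x)$ vanish, then multiplication by $x$ is a graded endomorphism with nilpotent differential, so $x$ is nilpotent. Thus $M(k)$ is a finite product of local rings with nil maximal ideals. The idempotents decompose $M$ and its Teichm\"uller maps, so we may assume that $M(k)$ is local.

Then $\theta_i=\sigma_i\circ\theta_1$ on $k$-points, for automorphisms $\sigma_i$ of the field $k$, and $\sigma_i(\lambda^{w_1})=\lambda^{w_i}$. The maps $\lambda^{w_1}$ and $\lambda^{w_i}$ have the same kernel in $k^\times$. Hence $w_i/w_1=p^{s_i}$ with $s_i\in\Z$, and $\sigma_i$ is the $s_i$-th power of Frobenius. In particular $s_i$ does not depend on $\chi$. Renumber so that all $s_i\ge0$. Then $\chi(\lambda)=\chi_0(\lambda^{w_1})$ for a Teichm\"uller map $\chi_0$ with weights $p^{s_i}$. Two maps with $w_1=1$ act in the same way on coordinates which are homogeneous for both, so they coincide. Finally, for $p$-typical $\chi$ the ideal $M_1(k)$ is nil if and only if it is proper, that is, if and only if $w_1=1$.

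In general, minimality can be tested over $\bar k$. Indeed it says that $M_1(k)$ is nil, the group $M_1(\bar k)$ is generated by elements $[x]\cdot_e\varepsilon$ with $\varepsilon\in M_e(k)$ and $e\ge1$, and $([x]\cdot_e\varepsilon)^m=[x^m]\cdot_e\varepsilon^m$. The distinguished geometric point of the \'etale scheme $H_M$ is unique, hence rational over $k$. It lifts uniquely to $R$.

If $k$ is perfect, then 1) forces $\xi\cdot_ex=F^{-e}(\xi)\cdot_0x$. As $V=pF^{-1}$, condition 2) then says that $pA_e\subset A_{e+1}$.
\end{proof}

\section{Universality of interpolated Witt vectors}\label{sec:univ}

Fix integers $d_0\ge1$ and $d_1,\dots,d_r\ge0$ with sum $n$. Our parameters are polynomials $a_e$ and $b_e$ in $T$ of degree less than $d_e$, for $0\le e\le r$, with $b_0=0$. Set $f_e=T^{d_e}-a_e$. For a polynomial $x$ over $R$ let $\tilde x\in W(R)[T]$ be obtained by taking Teichm\"uller representatives of the coefficients. For $f_e$ we use instead $\tilde f_e=T^{d_e}-\tilde a_e$. The maps $F$, $V$, $\gh_k$ act on polynomials coefficientwise, and we write $x^{(k)}=\gh_k(\tilde x)$ and $f_e^{(k)}=\gh_k(\tilde f_e)$.

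Identify $\A^n$ with the space of tuples $x=(x_0,\dots,x_r)$ of polynomials with $\deg x_e<d_e$. The \emph{ghost components} of $x$ are
\[
\Gh_e(x)=\sum_{j\le e}x_j^{(e-j)}\prod_{l<j}f_l^{(e-l)}\;\in R[T]/(f_e).
\]
Let $\Lambda'$ be the $\Z_{(p)}$-algebra generated by the coefficients of the $a_e$ and $b_e$, subject to
\begin{equation}\label{equations}
\Gh_e(b)=p\qquad\text{for }1\le e\le r .
\end{equation}
These are $n-d_0$ equations in $2n-d_0$ variables.

We need to invert certain elements of $\Lambda'$. For $j\le e$ put
\[
c_{e,j}=\prod_{l<j}F^{e-l}(\tilde f_l)\qquad\text{and}\qquad h_j=\sum_{i=1}^jF^{j-i}(\tilde b_i)\,c_{j,i}.
\]
For $j\ge1$ divide $p-V(1)-h_j$ by $\tilde f_j$ in $W(\Lambda')[T]$. By \eqref{equations} the remainder is killed by $\gh_0$. So it has the form $V(y_j-1)$, and we obtain
\begin{equation}\label{division}
p-h_j=V(y_j)+\tilde f_jz_j
\end{equation}
with well defined $y_j,z_j\in W(\Lambda')[T]$. Let $\Lambda$ be the localization of $\Lambda'$ at the norms of the elements
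\[
\gh_{e-j-1}(y_j)\in\Lambda'[T]/(f_e),\qquad1\le j<e\le r .
\]

\emph{Every point of $\spec\Lambda'$ of characteristic $p$ at which all $a_e$ vanish lies in $\spec\Lambda$.} Indeed, at such a point $p=V(1)$ and $h_j(0)=0$. If $d_j\ge1$, then \eqref{division} gives $y_j(0)=1$. If $d_j=0$, then $y_j=1$ by construction.

\begin{prop}\label{base}
a) For $l<e$ the element $f_l^{(e-l)}$ divides $p$ in $\Lambda[T]/(f_e)$.\\
b) The ring $\Lambda$ is a flat local complete intersection of relative dimension $n$ over $\Z_{(p)}$. Its special fibre is geometrically reduced, and its generic fibre is an open subscheme of the affine space of the $a_e$. In particular $\Lambda$ is normal.
\end{prop}

\begin{proof}
a) For $l=0$ this is clear from \eqref{equations}. For $l\ge1$ apply $\gh_{e-l}$ to \eqref{division} with $j=l$. Modulo $(f_l^{(e-l)},f_e)$ we have $\gh_{e-l}(h_l)\equiv\Gh_e(b)\equiv p$. Hence $p\,\gh_{e-l-1}(y_l)\equiv0$, and the second factor is a unit.

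b) By a) the $f_l^{(e-l)}$ are invertible in $\Lambda[1/p][T]/(f_e)$. Wherever they are invertible, \eqref{equations} can be solved uniquely for $b_1,b_2,\dots$ in turn. This gives the assertion on the generic fibre.

Now consider points of $\Lambda'$ in an algebraically closed field of characteristic $p$. Let $P_e$ and $B_e$ be obtained from $f_e$ and $b_e$ by extracting $p^e$-th roots of the coefficients. This change of variables preserves dimensions. Put
\[
H_e=\sum_{j\le e}B_jP_0\cdots P_{j-1}\qquad\text{and}\qquad H=H_r .
\]
As the $B_j$ vary, $H$ runs once through the multiples of $P_0$ of degree less than $n$. The $e$-th equation says that $P_e\mid H_e$, or equivalently that $P_e\mid H$. So the special fibre corresponds to the tuples $(P_0,\dots,P_r,H)$ with $\deg H<n$ and $P_e\mid H$ for all $e$.

Fix the pattern of multiplicities of the roots of the $P_e$. Suppose that there are $s$ distinct roots and that the least common multiple $P$ of the $P_e$ has degree $m$. The corresponding stratum has dimension $s+(n-m)\le n$. Counting equations, we conclude that the special fibre is a complete intersection of pure dimension $n$. Thus $p$ and the equations form a regular sequence at its points, which gives flatness.

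Equality $s+n-m=n$ holds only if $P$ is squarefree. If then $m=n$, the $P_e$ are pairwise coprime. If $m<n$, a general $H/P$ is prime to $P$. Hence on a dense subset of the special fibre, every common root of two of the $P_e$ is a simple zero of $H$. We show that such points are smooth.

The $e$-th equation involves the variables of smaller index only through their $p$-th powers, and it does not involve those of larger index. So the Jacobian matrix is block diagonal. Up to a Frobenius twist its $e$-th block is the map
\[
(\delta P_e,\delta B_e)\longmapsto\delta B_e\,P_0\cdots P_{e-1}-\delta P_e\,(H_e/P_e)\mod P_e .
\]
This is surjective unless $P_e$, $P_0\cdots P_{e-1}$ and $H_e/P_e$ have a common zero. Since $H_e/P_e\equiv H/P_e$ modulo $P_0\cdots P_{e-1}$, such a zero would be a multiple zero of $H$. So the special fibre is generically smooth. Being Cohen--Macaulay, it is geometrically reduced. Normality follows from Serre's criterion.
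\end{proof}

Let $N$ be a filtered Witt algebra over $R$ and let $t\in N_0$. We let $W(R)[T]$ act on each $N_e$, with $T$ acting as $t$. The rules 1) and 2) extend to polynomials. Consider parameters $a_e$ over $R$ and the recursion
\begin{equation}\label{recursion}
g_0=1,\qquad g_{e+1}=\tilde f_e\cdot_eg_e .
\end{equation}

\begin{lemma}\label{identities}
Assume that \eqref{recursion} produces elements $g_e\in N_e$. Let $v\in W(R)[T]$.\\
a) For $j\le e$ and $m\in N_e$ we have
\begin{equation}\label{product}
(v\cdot_jg_j)\,m=\bigl(F^{e-j}(v)\,c_{e,j}\bigr)\cdot_em .
\end{equation}
b) We can write $v=\tilde x+V(y)+\tilde f_jz$ with $\deg x<d_j$, and for any such expression
\begin{equation}\label{reduce}
v\cdot_jg_j=\tilde x\cdot_jg_j+y\cdot_{j+1}\varphi_j(g_j)+F(z)\cdot_{j+1}g_{j+1}.
\end{equation}
c) Assume in addition that
\begin{equation}\label{defb}
\varphi_0(1)=\sum_{i\ge1}\tilde b_i\cdot_ig_i .
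\end{equation}
Then for $j\ge1$ we have
\begin{equation}\label{relation}
(p-h_j)\cdot_jg_j=\sum_{i>j}(c_{i,j}\tilde b_i)\cdot_ig_i .
\end{equation}
If \eqref{equations} holds too, then
\begin{equation}\label{key}
y_j\cdot_{j+1}\varphi_j(g_j)=\sum_{i>j}(c_{i,j}\tilde b_i)\cdot_ig_i-F(z_j)\cdot_{j+1}g_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $l<j$ we have $g_{l+1}m=\tilde f_l\cdot_l(g_lm)=F^{e-l}(\tilde f_l)\cdot_e(g_lm)$, because $g_lm\in N_e$. This gives a). For b) let $x$ be the remainder of $\gh_0(v)$ modulo $f_j$, and use 1) and 2).

For c) multiply \eqref{defb} by $g_j$. The left side becomes $V(1)\cdot_0g_j=F^jV(1)\cdot_jg_j=pg_j$. By a) the terms with $i\le j$ on the right add up to $h_j\cdot_jg_j$, and a term with $i>j$ becomes $(c_{i,j}\tilde b_i)\cdot_ig_i$. This is \eqref{relation}. Inserting \eqref{division} and applying b) we get \eqref{key}.
\end{proof}

\begin{defn}
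The element $t$ is a frame of type $(d_0,\dots,d_r)$ if $N_{r+1}=0$ and if, for $e=0,\dots,r$ in turn, the elements $t^kg_e$ with $0\le k<d_e$ form a basis of $L_e$. Here $a_e$ is defined by the relation $t^{d_e}g_e=a_e(t)g_e$ in $L_e$, and $g_{e+1}\in N_{e+1}$ is defined by \eqref{recursion}.
\end{defn}

For a frame we have $L_e\cong R[T]/(f_e)$, and every element of $N_j$ is uniquely of the form $\sum_{e\ge j}\tilde x_e\cdot_eg_e$ with $\deg x_e<d_e$. In particular \eqref{defb} defines parameters $b_e$. Reading \eqref{relation} modulo $N_{j+1}$ we see that they satisfy \eqref{equations}. So a frame determines a homomorphism $\Lambda'\to R$. We call the frame \emph{admissible} if this homomorphism factors through $\Lambda$. This means that $y_j$ acts invertibly on $L_e$ for all $e>j\ge1$. In that case $y_j\cdot_{j+1}$ is bijective on $N_{j+1}$.

\begin{theorem}\label{univ}
a) There is a unique commutative ring scheme $U$ over $\Lambda$ with underlying scheme $\A^n$ for which all $\Gh_e$ are ring homomorphisms. It has the $p$-typical Teichm\"uller map $\chi(\lambda)=(\lambda,0,\dots,0)$. There is a unique $t\in U(\Lambda)$ with $\Gh_e(t)=T$ for all $e$. It is a frame, and its parameters are the universal ones.\\
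b) Let $M$ be a commutative ring scheme over a $\Z_{(p)}$-algebra $R$ with a $p$-typical Teichm\"uller map and an admissible frame, and let $\Lambda\to R$ be the associated homomorphism. Then there is a unique isomorphism $M\cong U\otimes_\Lambda R$ which respects Teichm\"uller maps and frames.\\
c) The morphism $\spec\Lambda\to\Rh_n^{\com}\otimes\Z_{(p)}$ defined by $U$ is smooth of relative dimension $n$.
\end{theorem}

\begin{proof}
a) Let $R'$ be a $p$-torsion free $\Lambda$-algebra. The ring
\[
G=\prod_eR'[T]/(f_e),\qquad\text{with the ideals}\quad G_j=\prod_{e\ge j}R'[T]/(f_e),
\]
is a filtered Witt algebra in which $\xi\cdot_j$ acts on the $e$-th factor by $\gh_{e-j}(\xi)$. Take $t=T$. Then \eqref{recursion} produces elements $g_j\in G_j$, and the ghost map is
\[
\Gh(x)=\sum_j\tilde x_j\cdot_jg_j .
\]
It is injective by Proposition \ref{base} a). Since $\varphi_0(1)=(0,p,\dots,p)$, the equations \eqref{equations} say that \eqref{defb} holds. So all of Lemma \ref{identities} applies to $G$.

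Let $N_j\subset G_j$ be the set of all $\Gh(x)$ with $x_0=\dots=x_{j-1}=0$. We show by descending induction that $N_j$ is a $W(R')[T]$-submodule of $G_j$ and that $N_j/N_{j+1}\cong R'[T]/(f_j)$. Assume this for all larger indices. Then $\varphi_j(g_j)\in N_{j+1}$. For $j=0$ this is \eqref{defb}. For $j\ge1$ it follows from \eqref{key}, because $y_j$ acts bijectively on both $G_{j+1}$ and $N_{j+1}$. Now \eqref{reduce} gives
\[
N_j=W(R')[T]\cdot_jg_j+N_{j+1}.
\]
By 1) this is a submodule, and \eqref{reduce} also identifies the quotient. This completes the induction.

By \eqref{product} the group $N_0$ is a subring of $G$, and it contains $T$. By Proposition \ref{base} b), polynomial rings over $\Lambda$ are $p$-torsion free. Taking these for $R'$ we obtain unique polynomials for addition, negation and multiplication, and they satisfy the ring axioms. Multiplication by $(\lambda,0,\dots,0)$ multiplies $x_j$ by $\lambda^{p^j}$. The graded homomorphism $\Gh$ identifies $U(\Lambda)$ with the chain $N$ for $R'=\Lambda$, and the assertions on $t$ follow.

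b) By Theorem \ref{classif} it suffices to compare two filtered Witt algebras $N$ and $N'$ with admissible frames having the same parameters. An isomorphism which respects the frames must be the bijection
\[
u:\sum\tilde x_e\cdot_eg_e\longmapsto\sum\tilde x_e\cdot_eg_e' .
\]
Assume by descending induction that $u$ is $W(R)[T]$-linear on $N_e$ for all $e>j$. Then $u(\varphi_jg_j)=\varphi_jg_j'$. For $j=0$ this follows from \eqref{defb}, and for $j\ge1$ from \eqref{key} and admissibility. Hence \eqref{reduce} gives
\[
u(v\cdot_jg_j+m)=v\cdot_jg_j'+u(m)
\]
for all $v\in W(R)[T]$ and $m\in N_{j+1}$. So $u$ is linear on $N_j$. It preserves $1$ and $t$, and by \eqref{product} it is multiplicative.

c) By a) and b), the fibre over a commutative ring scheme $M$ is the functor of pairs $(\chi,t)$ in which $\chi$ is $p$-typical and $t$ is an admissible frame of the given type. This is an open subscheme of $H_M\times M$, which is smooth of relative dimension $n$ by Proposition \ref{teich}.
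\end{proof}

By \eqref{product}, a point $x$ of $U$ acts on $L_e$ as multiplication by $\Gh_e(x)$.

\section{Deformations of ramified Witt vector schemes}\label{sec:def}

Let $k$ be a perfect field of characteristic $p$ and let $M$ be a commutative ring scheme over $k$. Assume that $M(k)$ is a local principal ideal ring with residue field $k$. Give $M$ the Teichm\"uller map of Corollary \ref{hensel}, let $d_e=\dim L_e$, and let $t$ generate the maximal ideal. Then $d_0\ge1$. Counting lengths we find that $M_e(k)$ is generated by $t^{d_0+\dots+d_{e-1}}$. Since $M(k)=W(k)[t]$, the element $t$ is a frame with all $a_e=0$. Such a frame is admissible. So $M$ is a fibre of one of the families $U$.

\begin{cor}\label{principal}
Let $k$ be algebraically closed of characteristic $p$, and let $M\in\Rh_n^{\com}(k)$ be such that $M(k)$ is a principal ideal ring. In a neighbourhood of $M$ the stack $\Rh_n^{\com}$ is normal, and it is a flat local complete intersection over $\Z$ with geometrically reduced fibres. Moreover $M$ lifts to a ring scheme over a finite extension of $W(k)$ whose generic fibre is the product ring scheme $\G_a^n$.
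\end{cor}

\begin{proof}
For $J^2=0$ the map $M(R')\to M(R'/J)$ is surjective and its kernel has square zero. So the scheme of idempotents of a commutative ring scheme is \'etale. Consequently the product maps $\Rh^{\com}_{n_1}\times\Rh^{\com}_{n_2}\to\Rh^{\com}_{n_1+n_2}$ are \'etale. Decompose $M$ into local factors. By Theorem \ref{univ} c), a product of schemes $\spec\Lambda$ is a smooth chart at $M$ over $\Z_{(p)}$. The first assertion now follows from Proposition \ref{base}.

For the second we may assume that $M(k)$ is local. The product $\delta$ of $p$ and the discriminants of the $f_e$ is not a zero-divisor in $\Lambda$. Hence the completed local ring of $\Lambda\otimes W(k)$ at our point has a one-dimensional integral quotient in which $\delta\neq0$. Its normalization is a discrete valuation ring, finite over $W(k)$. Over its fraction field $K$ the ghost map identifies $U$ with the linear ring scheme of the \'etale algebra $\prod_eK[T]/(f_e)$. This algebra splits after a finite extension.
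\end{proof}

Now let $O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$, where $q=p^s$. Its characteristic may be $0$ or $p$. The ramified Witt vectors $W_{O,n}$ of Drinfeld \cite{D} and Hazewinkel \cite{H} are the ring scheme structure on $\A^n_O$ for which the maps $\sum_{j\le i}\pi^jx_j^{q^{i-j}}$ are ring homomorphisms. For a perfect field $k\supset\F_q$, the ring $W_{O,n}(k)$ is the quotient by $\pi^n$ of the complete unramified extension of $O$ with residue field $k$. The Teichm\"uller map $(\lambda,0,\dots,0)$ has the weights $1,q,\dots,q^{n-1}$.

Thus $d_e=1$ for $e=0,s,\dots,(n-1)s$ and $d_e=0$ otherwise. We renumber the parameters and ghost components by $i=e/s$. For $a_0=0$ the ghost components are those of \eqref{newton}. Write
\[
p=\sum_{i\ge1}[\beta_i]\pi^i\quad\text{in }O,\qquad\beta_i\in\F_q .
\]
Over $k$ we have $\varphi_0(1)=p$, so the frame $t=\pi$ has the parameters $a_i=0$ and $b_i=\beta_i$. Deformations below are commutative ring schemes over artinian local $W(k)$-algebras with residue field $k$.

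\begin{theorem}\label{ramified}
Let $n\ge2$ and put $a_0=b_0=0$. The ring
\[
S=W(k)\bigl[\bigl[\,a_i,\;b_i-[\beta_i]\;\big|\;1\le i<n\,\bigr]\bigr]\big/\bigl(\Gh_i(b)-p\;\big|\;1\le i<n\bigr)
\]
is a normal complete intersection, flat of relative dimension $n-1$ over $W(k)$. The ring scheme over $S$ with ghost components \eqref{newton} is a versal deformation of $W_{O,n}\otimes k$.\\
a) If $p$ is not a uniformizer of $O$, this deformation is miniversal, and the space of first order deformations has dimension $2n-2$.\\
b) If $p$ is a uniformizer of $O$, any two deformations over the same ring are uniquely isomorphic.
\end{theorem}

\begin{proof}
The condition $a_0=0$ means that $t$ lies in the smooth subgroup $M_1$ of relative dimension $n-1$. As in the proof of Theorem \ref{univ} c), it follows that $\spec\Lambda/(a_0)$ is smooth of relative dimension $n-1$ over the stack. The ring $S$ is a completed local ring of $\Lambda/(a_0)\otimes W(k)$, so it is versal. The properties in Proposition \ref{base} b) pass from $\Lambda$ through the stack to $\Lambda/(a_0)$, with relative dimension $n-1$. Normality survives completion by excellence.

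a) Here $\beta_1=0$. So modulo $p$ the equations have no linear terms, and the tangent space of $S/p$ has dimension $2n-2$. We have to show that a tangent vector which defines the trivial deformation is zero.

Put $M=W_{O,n}\otimes k$ and let $K=\Lie M$ be the kernel of $M(k[\varepsilon])\to M(k)$. Teichm\"uller maps lift uniquely. So our tangent vector consists of the parameters $a_i',b_i'$ of a frame $t'=t+m$ of $M\otimes k[\varepsilon]$, where $m\in K$ and $t'\in M_1(k[\varepsilon])$. Since all $a_i$ vanish, a point $x$ acts on the part of $\Lie M$ of weight $q^i$ by $\Gh_i(x)=x_0^{q^i}$. Hence $t$ and $t'$ both act by zero. It follows that $a_i'=0$ and that $tK=0$. As $K^2=0$ we get $t'^{\,i}=t^i$ for $i\ge2$. Because $\beta_1=0$,
\[
\varphi_0(1)=\sum_{i\ge2}[\beta_i]\cdot_{is}t^i=\sum_{i\ge2}[\beta_i]\cdot_{is}t'^{\,i}.
\]
So $b_i'=\beta_i$, as required.

b) Give a deformation the unique lift of the Teichm\"uller map and put $t=\varphi_0(1)$. This reduces to the generator $p$ of the maximal ideal, so it is an admissible frame. Its parameters are $a_0=0$, $a_i=p$ for $i\ge1$, $b_1=1$ and $b_i=0$ for $i\ge2$. They do not depend on the deformation, and isomorphisms of deformations preserve $\chi$ and $t$. Now apply Theorem \ref{univ} b).
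\end{proof}

For $n=2$ and ramified $O$ we find $S=W(k)[[a,b]]/(ab-p)$. In dimension two the classification can be made completely explicit.

\begin{cor}\label{dim2}
Let $R$ be a henselian local ring with maximal ideal $\mathfrak m$ and residue characteristic $p$. A commutative ring scheme of dimension two over $R$ is either linear or isomorphic to $\A^2$ with the operations
\begin{align*}
(x_0,x_1)+(y_0,y_1)&=\Bigl(x_0+y_0,\;x_1+y_1-b\sum_{\nu=1}^{q-1}\frac1p\binom q\nu x_0^\nu y_0^{q-\nu}\Bigr),\\
(x_0,x_1)\cdot(y_0,y_1)&=\bigl(x_0y_0,\;x_0^qy_1+x_1y_0^q+ax_1y_1\bigr).
\end{align*}
Here $q>1$ is a power of $p$, and $a\in\mathfrak m$ and $b\in R$ satisfy $ab=p$. The number $q$ is unique, and $(a,b)$ is unique up to $(ua,u^{-1}b)$ with $u\in R^\times$.
\end{cor}

\begin{proof}
The Teichm\"uller map of Corollary \ref{hensel} has weights $1,1$ or $1,q$ with $q=p^s>1$. In the first case the ring scheme is linear. In the second, $N_1=N_s=L_s$ is free of rank one, and the frames with $a_0=0$ are its generators. They are admissible since $y_j=1$ for $0<j<s$. The only equation is $ab=p$, and minimality means that $a\in\mathfrak m$. The ghost components $x_0$ and $x_0^q+ax_1$ give the stated formulas over $\Z_{(p)}[a,b]/(ab-p)$, and Theorem \ref{univ} b) applies. Replacing $t$ by $[u]\cdot_st$ changes $(a,b)$ to $(ua,u^{-1}b)$.
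\end{proof}

For $S=\{1,p\}$ the non-unital family of \cite{DO} has the above addition law with $q=p$, where $b$ is the $(p-1)$-st power of its parameter. We see that this addition law belongs to a unital ring scheme as soon as $b$ divides $p$.

Finally we show that Corollary \ref{principal} does not extend to embedding dimension two. Note that the linear ring scheme with the same ring of points as in the next theorem does lift.

\begin{theorem}\label{nolift}
For every sufficiently large finite field $k$ of characteristic $p$ there is a commutative ring scheme $M$ over $k$ with $M(k)\cong k[x,y]/(x,y)^7$ which has no lift to a local ring in which $p$ is not nilpotent. This remains true if the residue field is enlarged and non-commutative lifts are allowed.
\end{theorem}

\begin{proof}
Let $Q=|k|$ and $A=k[x,y]/(x,y)^7$, so that $\dim A=28$. Every complete flag of subspaces which refines the filtration by powers of $(x,y)$ consists of ideals. The graded pieces of this filtration have dimensions $1,\dots,7$. So there are at least $Q^{56}$ such flags, whereas $|\Aut A|\le Q^{54}$. By Corollary \ref{hensel} each flag defines a pair $(M,\chi)$ with $M(k)=A$ and weights $w_i=w_i'=p^i$ for $0\le i<28$. The isomorphisms between these pairs are the automorphisms of $A$ which carry one flag to the other.

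Let $Y=Y_{\uw}\otimes\Z_{(p)}$ and $\Gamma=\Gamma_{\uw}$ be as in the proof of Theorem \ref{stack}, and let $\gamma$ be the relative dimension of $\Gamma$. Each isomorphism class $(M,\chi)$ accounts for $|\Gamma(k)|/|\Aut(M,\chi)|$ points of $Y(k)$. Altogether the flags therefore account for at least
\[
Q^2\,|\Gamma(k)|=Q^2(Q-1)^{28}Q^{\gamma-28}
\]
points.

Over $\overline\Q$ a ring scheme is an algebra, and a Teichm\"uller map with weights $\uw$ has the form $\sum\lambda^{p^i}e_i$. Here the $e_i$ are orthogonal idempotents, each generating a right ideal of dimension one. The algebra is thus $\overline\Q^{\,28}$, and $Y(\overline\Q)$ is a single $\Gamma$-orbit. Let $Y'$ be the closure of $Y\otimes\Q$ in $Y$. Its special fibre has dimension at most $\gamma$, so $|Y'(k)|=O(Q^\gamma)$. For large $Q$ one of our points lies outside $Y'$.

Suppose that the corresponding ring scheme lifts to a local ring $R$ in which $p$ is not nilpotent. We may replace $R$ by its strict henselization. Since $Y_{\uw}\to\Rh_{28}$ is smooth, the lift comes from a morphism $\spec R\to Y$ which sends the closed point to our point. A prime of $R$ not containing $p$ maps to $Y\otimes\Q$. Hence our point lies in $Y'$, a contradiction.
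\end{proof}

\end{document}
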